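\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,natbib,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]

\DeclareMathOperator{\ATE}{ATE}
\DeclareMathOperator{\diag}{diag}
\newcommand{\indep}{\perp \!\!\! \perp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Homophily is enough: treatment effects from sparse and endogenous networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

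\begin{abstract}
This paper shows that homophily identifies the average treatment effect when confounders are unobserved and a single network is recorded. Homophily is taken to mean that any two groups of latent types link more within than between. Friends need not become alike as the network grows, and the average degree can be any positive constant. Links may depend in an unknown way on the treatments and outcomes of both individuals, so the network can be formed after treatment. The main theorem states that the true model is the least confounded of all homophilic models that reproduce the frequencies of trees in the network. It leads to a consistent nonparametric estimator. I also obtain uniformly valid confidence intervals under a lower bound on the strength of homophily, and $\sqrt n$-normal inference when the number of types is finite but unknown.
\end{abstract}

\section{Introduction}

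People choose friends who resemble them, including in ability, motivation and other traits that researchers cannot measure. A friendship network therefore carries information about the variables that confound observational studies. The question is whether that information is enough to remove the bias. \medskip

\citet{starck} gives a positive answer in a nonparametric model under three conditions. First, homophily is \textit{asymptotic}: individuals become more selective as the sample grows, so friends are identical in the limit. Second, the network has a giant component. When degrees are bounded, the estimand is an average effect over that component. Third, links are \textit{exogenous}: given the confounders, they do not depend on treatments or outcomes. \medskip

Each condition is restrictive. A student's few friends are only somewhat like her, and poorly connected students belong to the population of interest. Friendships are also often recorded at the same time as outcomes. If students in a program befriend each other, or sort on grades, then comparing friends conditions on a consequence of the treatment. \medskip

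This paper shows that none of the three conditions is needed to identify and consistently estimate the population Average Treatment Effect (ATE). In their place I require that, whatever two people's covariates, treatments and outcomes, their latent types enter the link probability symmetrically and homophilically. I also require that a type does not rule out any value of the observed variables on which people sort. The link function and the space of types are unknown, and nothing has to be smooth in the type. \medskip

The argument has two parts. The first deals with sparsity. No individual's type can be estimated from a handful of friends. However, friends act as repeated measurements, and every finite number of friends occurs in a positive fraction of the population. Counts of small trees thus reveal all moments of certain functions of the type, within each group defined by the observed variables. \medskip

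The second part deals with endogeneity. When links depend on treatment, these measurements mean different things for the treated and the untreated. Types in one group must be matched with types in the other, and there is no common scale on which to do so. I show that homophily forces the match. It also guarantees that the trees miss no part of the type that matters for confounding. \medskip

The resulting theorem says that every homophilic model that fits the tree counts is at least as confounded as the true one. Choosing the least confounded model that fits gives a consistent estimator. I then provide two inference results, and examples showing that the main assumptions cannot be dropped. \medskip

The results are theoretical and have limits. Links are independent across pairs given individual characteristics, and there is no interference. With a continuum of types I give no rate of convergence, and the estimator solves a nonconvex problem. With finitely many types the estimator is explicit and converges at rate $\sqrt n$.

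\paragraph{Related literature}

The closest paper is \citet{starck}, whose question and causal framework I adopt. \citet{auerbach}, \citet{johnsson} and \citet{mcfowland} control for latent traits using networks rich enough to estimate a control variable for each individual. \citet{zeleneev} separates the effects of observables and unobservables on links when the two are separable. \citet{kitamura} study block models that depend nonparametrically on covariates. The problem of matching types across observed groups arises there too, and for finitely many types I do not claim the idea of resolving it by assortativity. Links that respond to treatment are studied by \citet{gao} under random assignment and by \citet{liu} through a joint model of links and treatments. \medskip

Proxy methods \citep{huschennach, miao, egami} rely on exclusion restrictions. \citet{deaner} points out that, without them, the latent variable is recovered only up to a relabeling that can differ across treatment arms, and he proposes rank invariance as a remedy. Here no variable is excluded from the link equation and types need not be ordered. To my knowledge, the ATE has not previously been identified nonparametrically from a network that depends on the outcome, whether sparse or dense. \medskip

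Several tools are borrowed. Subgraph counts as moments are due to \citet{bickel}. \citet{grebik} show that two graphons have the same tree densities exactly when a Markov operator intertwines them, and the first step of the main proof adapts their construction. Describing networks by operators follows \citet{backhausz}; see \citet{amran} for related limit spaces. The homophily inequality is the conditional positive definiteness that underlies energy distances \citep{sejdinovic}. The new step is the proof that homophily makes the intertwining operators of different observed groups coincide.

\section{Controlling for unobservables with an endogenous network}

\subsection{Notation and baseline assumptions}

For each of $n$ individuals the researcher observes covariates $X_i$, a binary treatment $T_i$ and an outcome $Y_i=Y_i(T_i)$. I call $Z_i=(X_i,T_i,Y_i)$ the individual's \textit{label}. It lies in $\cZ=\mathcal X\times\{0,1\}\times\mathcal Y$, where $\mathcal X$ and $\mathcal Y\subset\R$ are compact Euclidean sets, possibly finite. Densities on $\cZ$ are taken with respect to a known finite product measure $q$ with full support, whose factor on $\mathcal Y$ is $q_Y$. \medskip

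The unobserved \textit{type} $U_i$ has law $\nu$ on an unknown standard Borel space $\mathcal U$. Individuals are i.i.d. The inner product of $L^2(\nu)$ is $\ip{\cdot}{\cdot}$. Throughout, $B$ is a fixed bound that may be as large as desired, and $C$ is a generic constant. Let $\mathcal P$ be the set of $B$-Lipschitz densities on $\cZ$ with values in $[1/B,B]$. It is compact in the uniform norm.

\begin{assumption}[Causal inference]\label{causal}\ \\
a) Unconfoundedness: $(Y_i(0),Y_i(1))\indep T_i\mid X_i,U_i$.\\
b) Overlap: given $U_i=u$, the label has a density $z\mapsto\pi_z(u)$ that belongs to $\mathcal P$.
\end{assumption}

Write $\Pi$ for the random density $z\mapsto \pi_z(U)$. For $p\in\mathcal P$, let
\[
\mu^p_t(x)=\frac{\int y\,p(x,t,y)\,dq_Y}{\int p(x,t,y)\,dq_Y}.
\]
Assumption \ref{causal} gives
\begin{equation}\label{ate}
\ATE=\E[Y_i(1)-Y_i(0)]=\E[\Psi(\Pi)],\qquad \Psi(p)=\int(\mu_1^p-\mu_0^p)\,p\,dq .
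\end{equation}
The map $\Psi$ is known and continuous on $\mathcal P$, so it suffices to recover the law of $\Pi$. That law also determines the effect on the treated, the distribution of each potential outcome, and the distribution of conditional average effects across types.

\begin{remark}\label{binary}
Overlap in the outcome is needed only because links may depend on the outcome. If they do not, and $Y_i\in[0,1]$, one can replace $Y_i$ by a Bernoulli draw with mean $(1+Y_i)/3$. The new outcome takes each value with conditional probability at least $1/3$, and its ATE is one third of the original.
\end{remark}

\subsection{Network formation}

The researcher also observes an undirected network with
\begin{equation}\label{links}
W_{ij}=1\iff\eta_{ij}\le\rho_n\,w_n(U_i,Z_i;U_j,Z_j).
\end{equation}
The shocks $\eta_{ij}=\eta_{ji}$ are i.i.d.\ uniform and independent of individual characteristics. The unknown function $w_n$ is symmetric in the two individuals, and $0\le\rho_nw_n\le1$. The scale is fixed by $\rho_n=\Prob[W_{ij}=1]$, so $\lambda_n=n\rho_n$ is essentially the average degree. Both treatments and both outcomes appear in (\ref{links}). \medskip

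For each pair of labels, define the operator
\[
K^n_{zz'}a(u)=\int w_n(u,z;u',z')\,a(u')\,\nu(du').
\]
If $a$ and $b$ are the densities of two groups of types, then $\rho_n\ip{a}{K^n_{zz'}b}$ is the rate at which they link when their labels are set to $z$ and $z'$. Working with operators allows for limits that have no kernel.

\begin{definition}[Structure]
A \textit{structure} $M=(\nu,\pi,K)$ consists of a law of types, conditional densities in $\mathcal P$, and bounded operators $K_{zz'}$ on $L^2(\nu)$ that preserve nonnegativity and satisfy
\[
K_{zz'}1\le B,\qquad K_{zz'}^*=K_{z'z},\qquad \Vert K_{zz'}-K_{zz''}\Vert\le B\Vert z'-z''\Vert .
\]
Its ATE is defined by (\ref{ate}).
\end{definition}

Schur's test gives $\Vert K_{zz'}\Vert\le B$. Call a bounded function $a$ \textit{null} for $(z,z')$ if $\int a\,d\nu=0$ and $\ip{a}{K_{zz'}a}=0$. Let $d_{zz'}=K_{zz'}\pi_{z'}$. As a function of the type, it measures how many friends with label $z'$ a person with label $z$ can expect.

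\begin{definition}[Homophily]\label{homophily}\ \\
a) A structure is \textit{weakly homophilic} if, for all $z,z'$, we have $K_{zz'}=K_{z'z}$, and $\ip{a}{K_{zz'}a}\ge0$ whenever $\int a\,d\nu=0$.\\
b) It is \textit{strictly homophilic} if, in addition, zero is the only null function for each $(z,z')$.\\
c) It is \textit{regularly homophilic} if it is weakly homophilic and, for each $(z,z')$, zero is the only function $a$ such that $(d_{zz'})^ka$ is null for every integer $k\ge0$.
\end{definition}

The symmetry in a) says that two people who exchange types, but keep their labels, are equally likely to link. It holds whenever types enter through a distance. The inequality says that any two groups, with densities $a$ and $b$, link at least as much within as between:
\[
\tfrac12\ip{a}{K_{zz'}a}+\tfrac12\ip{b}{K_{zz'}b}\ \ge\ \ip{a}{K_{zz'}b}.
\]
Part b) makes this strict for distinct groups. Part c) is weaker than b) and makes room for unobserved popularity. No homophily is required in the labels, so people may seek or avoid others with a similar treatment or outcome.

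\begin{assumption}[Network]\label{network}\ \\
a) $M_n=(\nu,\pi,K^n)$ is a structure, and $\lambda_n\ge\underline\lambda$ for some $\underline\lambda>0$.\\
b) There is a regularly homophilic structure $M=(\nu,\pi,K)$ such that $K^n_{zz'}a\to K_{zz'}a$ in $L^2(\nu)$ for all $a,z,z'$.
\end{assumption}

The assumption allows dense networks. It also allows networks in which most people are isolated. The following examples are verified in Appendix B.

\begin{example}[Fixed homophily]\label{fixed}
Let $U=(\xi,A)$ be bounded, with traits $\xi\in\R^\ell$ and popularity $A\in\R$. Suppose the log-odds of a link are
\[
h(Z_i,Z_j)+A_i+A_j-s(Z_i,Z_j)\Vert\xi_i-\xi_j\Vert^\beta-\ln n ,
\]
where $0<\beta\le2$, and $h$ and $s>0$ are symmetric and Lipschitz. This is a sparse version of the model of \citet{graham} with latent homophily. Degrees are bounded in probability, match quality does not improve with $n$, and popularity may itself be a confounder.
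\end{example}

\begin{example}[Asymptotic homophily]\label{asymptotic}
Let $U\in\R^\ell$ have a bounded density, and let the link probability be $g_{Z_iZ_j}(s_n\Vert U_i-U_j\Vert)$, where $s_n\to\infty$ and $ns_n^{-\ell}$ is bounded away from zero. Suppose $(z,z')\mapsto g_{zz'}(\Vert\cdot\Vert)$ is a symmetric Lipschitz map into $L^1(\R^\ell)\setminus\{0\}$. The main model of \citet{starck} is the case in which $g$ does not depend on labels.
\end{example}

\subsection{Tree moments}

Let $F$ be a finite rooted tree with a label at each vertex. Suppose the root has label $z$, and each of its children $c$ has label $z_c$ and subtree $F_c$. Define
\begin{equation}\label{tree}
f_F=\prod_cK_{zz_c}(\pi_{z_c}f_{F_c}),\qquad \tau(F)=\ip{\pi_z}{f_F},
\end{equation}
with $f_F=1$ for a single vertex. The \textit{tree moment} $\tau(F)$ is the normalized frequency of $F$ in the network. For a given shape it is Lipschitz in the labels, uniformly over structures. \medskip

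Two operations will be used. If $F$ and $G$ have the same root label, $FG$ is obtained by merging their roots. If $G$ has root label $z'$, then $G^z$ is obtained by attaching $G$ below a new root with label $z$. By (\ref{tree}),
\begin{equation}\label{operations}
f_{FG}=f_Ff_G,\qquad f_{G^z}=K_{zz'}(\pi_{z'}f_G).
\end{equation}

To accommodate continuous labels, list all pairs made of a rooted tree on $\{1,\dots,v\}$ and a monomial $\phi$ on $\cZ^v$, scaled so that $|\phi|\le1$. Arrange the list, with repetitions if needed, so that the $k$-th pair has $v\le k$. For that pair, let $m_k(M)$ be the integral of $\phi\tau$ over the labels, and let
\[
\hat m_k=\frac{1}{(n)_v\,\hat\rho^{\,v-1}}\sum_{i_1,\dots,i_v\text{ distinct}}\phi(Z_{i_1},\dots,Z_{i_v})\prod_{\text{edges }\{b,c\}}W_{i_bi_c}.
\]
Here $(n)_v=n!/(n-v)!$ and $\hat\rho$ is the observed fraction of linked pairs. Undefined terms are set to zero. By continuity and the Weierstrass theorem, the sequence $m(M)$ determines all tree moments. Sequences are compared with the distance $D(m,m')=\sum_k2^{-k}\min\{1,|m_k-m_k'|\}$.

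\begin{lemma}\label{moments}
Under Assumption \ref{network}a), $D(\hat m,m(M_n))=o_p(1/\ln n)$, uniformly over data generating processes with given $B$ and $\underline\lambda$. Under part b), $D(m(M_n),m(M))\to0$.
\end{lemma}

Any quantity determined by the tree moments is therefore identified from one network.

\subsection{Identification}

I measure the extent of confounding in a structure by
\[
I(M)=\E\int\pi_z(U)^2\,q(dz).
\]
Given the marginal law of the label, $I$ is smallest when type and label are independent. Let also $\bar w(z,z')=\ip{1}{K_{zz'}1}$. This is the relative link rate of two random individuals whose labels are set to $z$ and $z'$. It measures sorting on observables net of sorting on unobservables.

\begin{theorem}[Identification]\label{identification}
Let $M$ be regularly homophilic, and let $\tilde M$ be a weakly homophilic structure with the same tree moments.\\
a) There is a joint law of $U\sim\nu$ and $\tilde U\sim\tilde\nu$ under which $\E[\tilde\pi_z(\tilde U)\mid U]=\pi_z(U)$ for every $z$. Consequently,
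\[
I(\tilde M)-I(M)=\E\int\big(\tilde\pi_z(\tilde U)-\pi_z(U)\big)^2\,q(dz)\ \ge\ 0 .
\]
b) If $I(\tilde M)\le I(M)$, and in particular if $\tilde M$ is also regularly homophilic, then the two structures have the same law of $\Pi$, the same ATE and the same function $\bar w$.
\end{theorem}

Part a) is an ordering in the sense of \citet{blackwell}. A competing model can add confounders that leave no trace in the network, but it can neither remove nor rearrange the true ones. With Example \ref{asymptotic} and Remark \ref{binary}, part b) shows that the population ATE is identified in Starck's model at every positive average degree and in every dimension.\footnote{For an unbounded integrable outcome, apply the result to truncations and pass to the limit.} \medskip

To see the role of homophily, suppose there are finitely many types and that the matrix $k$ of link rates between two labels is known up to the order of its columns. Strict homophily gives $2k(u,u')<k(u,u)+k(u',u')$ for $u\ne u'$. Summing along a permutation shows that the correct order uniquely maximizes the trace. In general there is no trace, and trees may distinguish different sets of types under different labels. The proof handles both problems by moving groups of types back and forth between $M$ and $\tilde M$, and showing that such moves cannot raise a group's internal link rate. \medskip

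The next result shows that the main assumptions cannot be dropped.

\begin{proposition}\label{limits}
Let $\lambda_n=\lambda>0$ and let $B$ be large. No estimator of the ATE is consistent at every data generating process if any one of the following changes is made:\\
a) the inequality and the regularity condition in Definition \ref{homophily} are replaced by injectivity of every $K_{zz'}$;\\
b) overlap is imposed on the treatment only;\\
c) the symmetry $K_{zz'}=K_{z'z}$ is dropped from strict homophily.\\
Moreover, d) under the unchanged assumptions no estimator is uniformly consistent.
\end{proposition}

By part a), an injectivity (completeness) condition of the kind used in the proxy literature does not suffice. The direction of sorting is what replaces the exclusion restriction.

\subsection{ATE inference}

\subsubsection{Arbitrary types}

Theorem \ref{identification} suggests fitting the tree moments with a small penalty on confounding. A \textit{block model} is a structure with finitely many types. Let $\hat M$ minimize
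\begin{equation}\label{criterion}
D(m(\tilde M),\hat m)+\varepsilon_nI(\tilde M),
\end{equation}
up to an error $\varepsilon_n^2$, over weakly homophilic block models $\tilde M$ with any number of types.\footnote{For measurability, fix a countable family of such models whose values of $(m,I)$ are dense, and take the first that meets the tolerance. The bound $B$ is treated as known.}

\begin{theorem}[Consistency]\label{consistency}
Let Assumptions \ref{causal} and \ref{network} hold, and let $1/\ln n\le\varepsilon_n\to0$. Suppose either that every $M_n$ is weakly homophilic or that $D(m(M_n),m(M))=o(\varepsilon_n)$. Then
\[
\ATE(\hat M)\overset{p}{\rightarrow}\ATE .
\]
The law of $\Pi$ and the function $\bar w$ under $\hat M$ are also consistent, in the weak and uniform topologies respectively.
\end{theorem}

If $w_n$ does not depend on $n$, one can take $\varepsilon_n=1/\ln n$ with no further condition. Otherwise, Lemma \ref{moments} shows that the second alternative holds when $\varepsilon_n$ decreases slowly enough. The researcher need not know the dimension of the type, or whether homophily is fixed or asymptotic. \medskip

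By Proposition \ref{limits}d), uniform inference requires a further restriction, because homophily can be arbitrarily weak. Let $\omega$ be continuous and nondecreasing with $\omega(0)=0$. Let $\cM_\omega$ be the class of weakly homophilic structures such that
\begin{equation}\label{modulus}
|\ip{a}{\pi_z/\pi_{z'}}|\le\omega\big(\ip{a}{K_{zz'}a}\big)\quad\text{for all $z,z'$ and all $|a|\le1$ with }\textstyle\int a\,d\nu=0 .
\end{equation}
In words, groups that barely segregate have similar average odds of any two labels. Every strictly homophilic structure belongs to some $\cM_\omega$. Let $\mathrm{CI}_n$ be the smallest closed interval containing
\[
\{\ATE(\tilde M):\ \tilde M\in\cM_\omega,\ D(m(\tilde M),\hat m)<1/\ln n\}.
\]

\begin{theorem}[Uniform inference]\label{uniform}
Consider all data generating processes that satisfy Assumptions \ref{causal} and \ref{network}a) with $M_n\in\cM_\omega$. Uniformly over them, $\Prob[\ATE\in\mathrm{CI}_n]\to1$. The length of $\mathrm{CI}_n$ is bounded by a nonrandom sequence that tends to zero.
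\end{theorem}

\subsubsection{Finitely many types}

Suppose now that $\cZ$ and $\mathcal U$ are finite and that $q$ is counting measure. The number of types is unknown. Let $\hat\tau(F)$ be defined like $\hat m_k$, with $\phi$ the indicator of the labels of $F$. The following estimator combines a diagonalization in the spirit of \citet{hu} with the trace argument above.

\begin{enumerate}
\item \textit{Select trees.} For each $z$, start a list $\cL_z$ with the single vertex labeled $z$. Scan, in a fixed order, the candidates $FG$ with $F,G\in\cL_z$ and $G^z$ with $G$ in any list. Append the first candidate for which the enlarged list satisfies $\det(\hat\tau(FG))_{F,G\in\cL_z}>n^{-1/4}$. Repeat until no list can be enlarged.

\item \textit{Recover types within each label.} Write $\cL_z=(F_1,\dots,F_r)$ and $H_j=(\hat\tau(F_jF_kF_l))_{k,l}$. Take the least integer $c\in[1,n]$ for which the eigenvalues of $(\sum_jc^jH_j)H_1^{-1}$ are more than $n^{-1/4}$ apart. Collect the eigenvectors, scaled to have first entry one, as the columns of $Q_z$. Set $P_z=\diag(Q_z^{-1}(\hat\tau(F_j))_j)$.

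\item \textit{Match types across labels.} Fix a label $z_0$. For each $z\ne z_0$, reorder the columns of $Q_z$, and $P_z$ with them, to maximize the trace of
\begin{equation}\label{cross}
(Q_{z_0}P_{z_0})^{-1}\,\big(\hat\tau(FG^{z_0})\big)_{F\in\cL_{z_0},\,G\in\cL_z}\,(P_zQ_z^\top)^{-1}.
\end{equation}

\item \textit{Plug in.} Treat the $k$-th diagonal entry of $P_z$ as the joint probability of type $k$ and label $z$, and compute $\widehat{\ATE}$ from (\ref{ate}). Return zero if a step is undefined.
\end{enumerate}

\begin{theorem}[Asymptotic normality]\label{normality}
Let Assumptions \ref{causal} and \ref{network} hold with $\cZ$ and $\mathcal U$ finite and $|\mathcal Y|\ge2$. Suppose $M_n=M$ is strictly homophilic and $\lambda_n\to\lambda\in(0,\infty]$. Then
\[
\sqrt n\,(\widehat{\ATE}-\ATE)\overset{d}{\rightarrow}\mathcal N(0,\sigma^2),\qquad 0<\sigma^2<\infty ,
\]
and the plug-in estimator of $\sigma^2$ based on (\ref{covariance}) below is consistent.
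\end{theorem}

Standard confidence intervals are thus valid at each such model, even if the average degree is far too small for a giant component to exist.

\appendix
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{lemma}{0}
\section*{Appendix A: Proofs}

\subsection{Lemma \ref{moments}}

\begin{proof}
Let $\check m_k$ be $\hat m_k$ with $\rho_n$ in place of $\hat\rho$. Integrating out individuals from the leaves to the root gives $\E[\check m_k]=m_k(M_n)$. Moreover, $\E[W_{ij}\mid U_i,Z_i]\le B^2q(\cZ)\rho_n$. Keeping only a spanning tree and removing leaves one at a time, we see that a given connected graph on $v'$ given individuals is present with probability at most $(C\rho_n)^{v'-1}$.

Let the $k$-th tree have $v\le n/2$ vertices. Two summands of $\check m_k$ that share no individual are independent. If they share $s\ge1$ individuals, their union is connected, so their covariance is at most $C^v\rho_n^{2v-s-1}$ in absolute value. There are at most $(v+1)^v$ patterns of overlap, and each occurs $(n)_{2v-s}\le(n)_v^2(2/n)^s$ times. Since $n^{-s}\rho_n^{1-s}=n^{-1}\lambda_n^{1-s}$ and $\lambda_n\ge\underline\lambda$,
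\[
\mathrm{Var}(\check m_k)\le(Cv)^v/n .
\]
For a single edge this gives $\hat\rho/\rho_n=1+O_p(n^{-1/2})$.

Let $J=\lceil\sqrt{\ln n}\rceil$, so that $J(CJ)^J=n^{o(1)}$. Chebyshev's inequality and the bound $|m_k(M_n)|\le C^k$ yield $\max_{k\le J}|\hat m_k-m_k(M_n)|=O_p(n^{-1/3})$. The other terms contribute at most $2^{-J}=o(1/\ln n)$ to $D$. All constants depend only on $B$, $q$ and $\underline\lambda$.

For the second claim, $0\le f_F\le B^{2(v-1)}$ in every structure. Induction on (\ref{tree}) shows that each $f_F$ under $M_n$ converges in $L^2(\nu)$ to its counterpart under $M$. Dominated convergence over the labels finishes the proof.
\end{proof}

\subsection{Theorem \ref{identification}}

Objects attached to $\tilde M$ carry a tilde. Steps 1 and 2 use only weak homophily, so they are symmetric in the two structures. Fix a countable dense set $\cZ_0\subset\cZ$. Labels lie in $\cZ_0$ until Step 4.

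\paragraph{Step 1: a coupling for each label.}
Let $\Phi_z=(f_F)_F$, where $F$ ranges over trees with labels in $\cZ_0$ and root label $z$. This map takes values in a countable product of compact intervals. Let $\Lambda_z$ be the image of the finite measure $\pi_z\nu$ under $\Phi_z$.

By (\ref{operations}), each monomial in the coordinates equals a single coordinate $\Lambda_z$-a.e., so its integral is a tree moment. By the Stone--Weierstrass theorem, $\Lambda_z=\tilde\Lambda_z$, and the coordinates span a dense subspace of $L^2(\Lambda_z)$.

Let $\gamma_z$ be the coupling of $\pi_z\nu$ and $\tilde\pi_z\tilde\nu$ under which $\Phi_z(U)=\tilde\Phi_z(\tilde U)$, and $U$ and $\tilde U$ are independent given this common value. Write $\E_z$ for expectation under $\gamma_z$ normalized to mass one. For bounded $a$ on $\mathcal U$ and $b$ on $\tilde{\mathcal U}$, set
\begin{align*}
R_zb&=\E_z[b(\tilde U)\mid U], & V_zb&=\pi_z\,R_z(b/\tilde\pi_z),\\
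\tilde R_za&=\E_z[a(U)\mid\tilde U], & \tilde V_za&=\tilde\pi_z\,\tilde R_z(a/\pi_z).
\end{align*}
The maps $V_z$ and $\tilde V_z$ move groups of types from one structure to the other. They preserve boundedness and integrals, and they do not increase $L^1$ norms. Also, $V_z\tilde\pi_z=\pi_z$ and $\ip{a}{R_zb}=\ip{\tilde V_za}{b}$.

Let $J_z:L^2(\Lambda_z)\to L^2(\pi_z\nu)$ be the isometry given by composition with $\Phi_z$. Then $R_z=J_z\tilde J_z^*$ and $\tilde R_z=\tilde J_zJ_z^*$. Hence $R_z\tilde R_zR_z=R_z$, and
\begin{equation}\label{inverse}
V_z\tilde V_zV_z=V_z .
\end{equation}

Define $L_{zz'}a=K_{zz'}(\pi_{z'}a)$, as an operator from $L^2(\pi_{z'}\nu)$ to $L^2(\pi_z\nu)$. Its adjoint is $L_{z'z}$. By (\ref{operations}), the operator $\bar L_{zz'}=J_z^*L_{zz'}J_{z'}$ sends coordinate $G$ to coordinate $G^z$. By density, it is the same operator for both structures, and
\[
L_{zz'}J_{z'}=J_z\bar L_{zz'},\qquad \tilde L_{z'z}\tilde J_z=\tilde J_{z'}\bar L_{z'z}.
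\]
The adjoint of the second identity is $\tilde J_z^*\tilde L_{zz'}=\bar L_{zz'}\tilde J_{z'}^*$. Therefore $L_{zz'}R_{z'}=J_z\bar L_{zz'}\tilde J_{z'}^*=R_z\tilde L_{zz'}$. Applying this to $b/\tilde\pi_{z'}$ gives
\begin{equation}\label{intertwine}
K_{zz'}V_{z'}=R_z\tilde K_{zz'} .
\end{equation}

\paragraph{Step 2: the couplings agree up to null functions.}
Fix two labels and call them $0$ and $1$. Write $K=K_{01}=K_{10}$ and $[a,a']=\ip{a}{Ka'}$. Use the same brackets for $\tilde K$ when the functions are defined on $\tilde{\mathcal U}$.

Both forms are symmetric, and nonnegative on functions with zero integral. By the Cauchy--Schwarz inequality, a null function $e$ satisfies $[e,a]=0$ for every $a$ with zero integral. Thus $Ke$ is constant, and null functions form a vector space.

Using (\ref{intertwine}) with the labels in both orders,
\begin{equation}\label{adjoint}
[a,V_ib]=[\tilde V_{1-i}a,b],\qquad i=0,1 .
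\end{equation}
The next lemma is in the spirit of the argument of \citet{lax} for symmetrizable operators.

\begin{lemma}\label{energy}
For bounded $a$, we have $[\tilde V_0a,\tilde V_0a]\le[a,a]$. If equality holds, then $a-V_1\tilde V_0a$ is null. The same is true with the two structures exchanged.
\end{lemma}

\begin{proof}
Let $S=V_1\tilde V_0$. By (\ref{adjoint}), $[a',Sa'']=[\tilde V_0a',\tilde V_0a'']$, so $S$ is symmetric for the bracket. The sequence $c_k=[a,S^ka]$ is bounded, since $|c_k|\le\Vert Ka\Vert_\infty\Vert a\Vert_1$. The functions $e_k=S^k(a-Sa)$ and $\tilde V_0e_k$ have zero integral. Weak homophily of $M$ and of $\tilde M$ gives, respectively,
\begin{align*}
c_{2k}-2c_{2k+1}+c_{2k+2}&=[e_k,e_k]\ge0,\\
c_{2k+1}-2c_{2k+2}+c_{2k+3}&=[\tilde V_0e_k,\tilde V_0e_k]\ge0 .
\end{align*}
So $(c_k)$ is convex. A bounded convex sequence is nonincreasing, and $c_1\le c_0$ is the claimed inequality. If $c_1=c_0$, then $0\le[e_0,e_0]=c_2-c_1\le0$.
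\end{proof}

\begin{lemma}\label{rigidity}
For every bounded $b$, the function $V_0b-V_1b$ is null.
\end{lemma}

\begin{proof}
Let $a=V_0b$. By (\ref{inverse}), $a=V_0\tilde V_0a$. Applying Lemma \ref{energy} in each direction gives
\[
[a,a]\le[\tilde V_0a,\tilde V_0a]\le[a,a],
\]
so $a-V_1\tilde V_0a$ is null. Exchanging the structures, $b'-\tilde V_1V_0b'$ is null for every $b'$ in the range of $\tilde V_0$.

Let $e=b-\tilde V_0a$. It has zero integral, and $V_0e=0$. Take $b'=\tilde V_0V_1e$. Then
\[
[V_1e,V_1e]=[b',e]=[\tilde V_1V_0b',e]=[V_0b',V_0e]=0 .
\]
The first and third equalities use (\ref{adjoint}). The second holds because $b'-\tilde V_1V_0b'$ is null and $e$ has zero integral. Hence $V_1e$ is null, and so is $V_0b-V_1b=(a-V_1\tilde V_0a)-V_1e$.
\end{proof}

\paragraph{Step 3: the couplings agree.}
If $M$ is strictly homophilic, Lemma \ref{rigidity} already gives $V_0=V_1$. In the regular case, let $d=K\pi_1$ and $\tilde d=\tilde K\tilde\pi_1$. These are the same coordinate of $\Phi_0$ and $\tilde\Phi_0$, so $d(U)=\tilde d(\tilde U)$ under $\gamma_0$.

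The same is true under $\gamma_1$. Indeed, (\ref{intertwine}) and Lemma \ref{rigidity} give
\[
R_1\tilde d=KV_0\tilde\pi_1=KV_1\tilde\pi_1+\kappa=d+\kappa
\]
for a constant $\kappa$. Symmetrically, $\tilde R_1d=\tilde d+\tilde\kappa$, and taking expectations shows that $\tilde\kappa=-\kappa$. Under $\gamma_1$, each of $d(U)+\kappa$ and $\tilde d(\tilde U)$ is then a conditional expectation of the other. They have equal second moments and must coincide. The marginals of $\gamma_0$ and $\gamma_1$ are equivalent to $\nu$ and $\tilde\nu$. So the essential supremum of $\tilde d$ equals both that of $d$ and that of $d+\kappa$, which forces $\kappa=0$.

It follows that $V_i(\tilde d^{\,k}b)=d^kV_ib$ for $i=0,1$ and all $k\ge0$. By Lemma \ref{rigidity}, $d^k(V_0b-V_1b)$ is null for every $k$. Regular homophily gives $V_0b=V_1b$.

\paragraph{Step 4: conclusion.}
Let $\gamma=\gamma_z/\tilde\pi_z(\tilde u)$. Since $\int a(u)b(\tilde u)\,d\gamma=\ip{a}{V_zb}$, Step 3 shows that $\gamma$ does not depend on $z\in\cZ_0$. Its second marginal is $\tilde\nu$, and
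\[
\int a(u)\,\tilde\pi_z(\tilde u)\,d\gamma=\int a\,\pi_z\,d\nu
\]
for bounded $a$. By continuity, this holds for every $z\in\cZ$. Integrating over $z$ shows that the first marginal of $\gamma$ is $\nu$. The display then says that $\E[\tilde\pi_z(\tilde U)\mid U]=\pi_z(U)$ under $\gamma$. Expanding the square proves part a).

If $\tilde M$ is regularly homophilic, exchanging the structures gives $I(\tilde M)\le I(M)$. Whenever that inequality holds, part a) gives $\Pi=\tilde\Pi$ almost surely under $\gamma$. The laws of $\Pi$ and the ATEs therefore agree. Since $\gamma_z$ is equivalent to $\gamma$, we also have $\tilde V_z1=1$, and $V_{z'}1=1$ because $\gamma$ has first marginal $\nu$. By (\ref{intertwine}),
\[
\ip{1}{K_{zz'}1}=\ip{1}{K_{zz'}V_{z'}1}=\ip{\tilde V_z1}{\tilde K_{zz'}1}=\ip{1}{\tilde K_{zz'}1}
\]
on $\cZ_0^2$, and hence everywhere by continuity. \qed

\subsection{Theorem \ref{consistency}}

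The proof rests on a compactness property.

\begin{lemma}\label{compact}
Let $M^j$ be weakly homophilic structures. There is a weakly homophilic structure $M^\infty$ such that, along a subsequence, each $m_k$, the law of $\Pi$ (weakly) and $\bar w$ (uniformly) converge to those of $M^\infty$. In particular, $I$ and the ATE converge. If every $M^j$ belongs to $\cM_\omega$, so does $M^\infty$.
\end{lemma}

\begin{proof}
Let $\Gamma^j$ send a type of $M^j$ to its conditional density together with the values of all $f_F$ with labels in $\cZ_0$. These maps take values in a common compact metric space $\mathcal S$, the product of $\mathcal P$ and countably many intervals. Write its points as $(p,(y_F)_F)$.

Let $\bar\nu^j$ be the law of $\Gamma^j$. For $a,b\in C(\mathcal S)$ and $z,z'\in\cZ_0$, let
\[
\beta^j_{zz'}(a,b)=\ip{a\circ\Gamma^j}{K^j_{zz'}(b\circ\Gamma^j)}.
\]
Since $C(\mathcal S)$ is separable, a diagonal argument gives a subsequence along which $\bar\nu^j\to\nu^\infty$ weakly and all these forms converge pointwise.

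Each limit form is symmetric and bounded by $B\Vert a\Vert\Vert b\Vert$ in the norm of $L^2(\nu^\infty)$. It therefore defines a self-adjoint operator $K^\infty_{zz'}=K^\infty_{z'z}$. Preservation of nonnegativity, the bound on $K1$ and the Lipschitz bound are inequalities that can be tested on continuous functions, so they pass to the limit. The Lipschitz bound extends the operators to all labels. With $\pi^\infty_z=p(z)$, this defines a structure on $\mathcal S$.

Let $a$ be continuous, with $\sup|a|<1$ and $\int a\,d\nu^\infty=0$. Apply the homophily inequality of $M^j$, and (\ref{modulus}) if it holds, to $a\circ\Gamma^j-\int a\,d\bar\nu^j$. Taking limits gives the same inequalities for $a$ under $M^\infty$. Such functions are $L^2$-dense among functions bounded by one with zero integral. By continuity in the labels, $M^\infty$ is weakly homophilic and inherits (\ref{modulus}).

The relations $y_{FG}=y_Fy_G$, and $y_F=1$ for a single vertex, define a closed set. They hold $\bar\nu^j$-a.e., and hence $\nu^\infty$-a.e. If $G$ has root label $z'$, then $\beta^j_{zz'}(a,p(z')y_G)=\int a\,y_{G^z}\,d\bar\nu^j$. In the limit, $K^\infty_{zz'}(\pi^\infty_{z'}y_G)=y_{G^z}$. By induction, $f_F=y_F$ under $M^\infty$. So the tree moments $\int p(z)y_F\,d\bar\nu^j$ converge to those of $M^\infty$ for labels in $\cZ_0$. The uniform Lipschitz bounds extend this, and the convergence of $\bar w$, uniformly to all labels. Finally, the law of $\Pi$ is the first marginal of $\bar\nu^j$.
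\end{proof}

\begin{proof}[Proof of Theorem \ref{consistency}]
Restricting (\ref{criterion}) to block models does not change its infimum over weakly homophilic structures. To see this, let $\mathsf E_j$ be the conditional expectations on an increasing sequence of finite partitions that generate the Borel sets of the type space. Replacing $\pi_z$ by $\mathsf E_j\pi_z$ and $K_{zz'}$ by $\mathsf E_jK_{zz'}\mathsf E_j$ gives weakly homophilic block models. Since $\mathsf E_j$ converges strongly to the identity, their values of $m$ and $I$ converge to the original ones.

Let $M_n^*$ be $M_n$ under the first alternative of the theorem and $M$ under the second. It is weakly homophilic, and $I(M_n^*)=I(M)$. By Lemma \ref{moments}, $D(m(M_n^*),\hat m)=o_p(\varepsilon_n)$. Hence
\[
D(m(\hat M),\hat m)+\varepsilon_nI(\hat M)\le\varepsilon_nI(M)+o_p(\varepsilon_n).
\]
It follows that $D(m(\hat M),m(M))=o_p(1)$ and $I(\hat M)\le I(M)+o_p(1)$.

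Now take any nonrandom weakly homophilic sequence with $D(m(M^j),m(M))\to0$ and $\limsup I(M^j)\le I(M)$. By Lemma \ref{compact}, every subsequence has a further subsequence whose limit has the tree moments of $M$ and satisfies $I(M^\infty)\le I(M)$. By Theorem \ref{identification}b), that limit has the same law of $\Pi$, ATE and $\bar w$ as $M$. These objects therefore converge along the whole sequence. Equivalently, they are arbitrarily close to the truth once $D(m(\cdot),m(M))$ and $I(\cdot)-I(M)$ are below a small enough threshold. This holds for $\hat M$ with probability tending to one.
\end{proof}

\subsection{Theorem \ref{uniform}}

\begin{proof}
Coverage follows from Lemma \ref{moments}, since $M_n\in\cM_\omega$.

Next, let $M,\tilde M\in\cM_\omega$ have the same tree moments. Use the notation of Step 2, and set $\psi=\pi_0/\pi_1$ and $\tilde\psi=\tilde\pi_0/\tilde\pi_1$. By Lemma \ref{rigidity},
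\[
V_0\tilde\pi_0-V_1\tilde\pi_0=\pi_1(\psi-R_1\tilde\psi)
\]
is null. After rescaling, (\ref{modulus}) shows that it is orthogonal to $\psi$, that is, $\E_1[\psi(\psi-\tilde\psi)]=0$. Symmetrically, $\E_1[\tilde\psi(\tilde\psi-\psi)]=0$. Adding the two gives $\psi=\tilde\psi$ under $\gamma_1$.

Keep label $1$ fixed and let label $0$ range over $\cZ_0$. The densities $\Pi$ and $\tilde\Pi$ are then proportional, and hence equal, $\gamma_1$-a.e. The measure $\gamma_1/\pi_1=\gamma_1/\tilde\pi_1$ couples $\nu$ and $\tilde\nu$, so the two ATEs agree.

If the length bound failed, there would be pairs in $\cM_\omega$ whose moments are at a distance tending to zero while their ATEs stay apart. Lemma \ref{compact} would give two members of $\cM_\omega$ with equal moments and different ATEs, a contradiction.
\end{proof}

\subsection{Theorem \ref{normality}}

\paragraph{The population problem.}
Discard types with zero probability, and apply Step 3 with $\tilde M=M$. The map $V_z$ sends a point mass at $u$ to the law $\pi_z\nu$ conditioned on the level set of $\Phi_z$ that contains $u$. Since $V_z$ does not depend on $z$, neither do these level sets, which I call \textit{classes}. Within a class, the functions $\pi_z$ are proportional to one another and sum to one, so they are constant. The ATE is therefore determined by the joint law of class and label.

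Let $r$ be the number of classes, and let $\bar K_{zz'}(k,l)$ be the average of the link function over classes $k$ and $l$. Strict homophily gives $2\bar K_{zz'}(k,l)<\bar K_{zz'}(k,k)+\bar K_{zz'}(l,l)$ for $k\ne l$.

Run the procedure with $\tau$ in place of $\hat\tau$ and with thresholds equal to zero. The determinants in step 1 are Gram determinants of the functions $f_F$. A tree is thus added exactly when it enlarges the span of its list, and the step ends after finitely many additions. At that point the spans contain the constants and are closed under both operations in (\ref{operations}). They contain all tree functions, and so equal the space of functions that are constant on classes.

Each list therefore has $r$ members, and $Q_z^0=(f_{F_j}(k))_{j,k}$ is invertible with a first row of ones. Let $P_z^0$ be the diagonal matrix of joint probabilities of each class and label $z$. Then $H_j=Q_z^0P_z^0\diag(f_{F_j})Q_z^{0\top}$, so
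\[
\Big(\sum_jc^jH_j\Big)H_1^{-1}=Q_z^0\diag\Big(\sum_jc^jf_{F_j}\Big)(Q_z^0)^{-1}.
\]
The columns of $Q_z^0$ are distinct, so the eigenvalues are distinct for all but finitely many $c$. Step 2 returns $Q_z^0$ and $P_z^0$ up to the order of the classes. The matrix (\ref{cross}) is then $\bar K_{z_0z}$ with its rows and columns permuted, and its trace is uniquely maximized when the two orders agree. Step 4 returns the ATE.

\paragraph{Normality of the counts.}
Let $\check\tau(F)$ be $\hat\tau(F)$ with $\rho_n$ in place of $\hat\rho$. It is unbiased. Expand the joint cumulant of $j\ge2$ such statistics, for trees with $v_1,\dots,v_j$ vertices, over their summands. A term vanishes unless the union of the $j$ trees is connected.

Suppose that union has $v$ vertices. The term is a signed sum of boundedly many products of probabilities, and every edge of the union appears in each product. The link function is bounded, so the term is $O(\rho_n^{v-1})$. There are $O(n^v)$ such terms, and $v-1\le\sum_i(v_i-1)$. The cumulant is thus of order at most
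\[
\max_v\ \frac{n\lambda_n^{v-1}}{\prod_in\lambda_n^{v_i-1}}=O(n^{1-j}).
\]
All cumulants of $\sqrt n(\check\tau-\tau)$ of order $j\ge3$ therefore tend to zero.

For $j=2$, consider trees $F$ and $G$ with $v_F$ and $v_G$ vertices. Disjoint copies contribute $(1-v_Fv_G/n+O(n^{-2}))\tau(F)\tau(G)$ to $\E[\check\tau(F)\check\tau(G)]$. A pattern with $s\ge1$ shared vertices and $e$ shared edges contributes $O(n^{e-s}\lambda_n^{-e})$. Here $e\le s-1$, with equality exactly when the union is a tree. Hence $n\,\mathrm{Cov}(\check\tau(F),\check\tau(G))$ converges to
\begin{equation}\label{covariance}
\Sigma(F,G)=\sum\lambda^{-e}\,\tau(F\cup G)-v_Fv_G\,\tau(F)\tau(G).
\end{equation}
The sum runs over all label-preserving bijections between a nonempty set of vertices of $F$ and a set of vertices of $G$ such that the resulting union $F\cup G$ is a tree. By convention, $\infty^0=1$. The method of cumulants gives joint asymptotic normality with covariance $\Sigma$.

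\paragraph{The delta method.}
The ratio $\hat\rho/\rho_n$ is the sum of $\check\tau$ over labeled single edges. Each $\hat\tau(F)$ is thus a smooth function of $\check\tau$, and is $\sqrt n$-consistent.

The population procedure examines finitely many determinants and eigenvalue gaps. Each is either zero or positive, and each is estimated with error $O_p(n^{-1/2})$. For the gaps, this follows from Weyl's inequality applied to the symmetric matrix $H_1^{-1/2}(\sum_jc^jH_j)H_1^{-1/2}$. With probability tending to one, the sample procedure therefore selects the same trees, integers and matchings as the population procedure.

Simple eigenvectors are smooth in the matrix. On that event, $\widehat{\ATE}=\Theta(\check\tau)$ for a function $\Theta$ of finitely many coordinates, including the single edges, that is smooth near $\tau$. The delta method gives the limit law with $\sigma^2=\nabla\Theta^\top\Sigma\,\nabla\Theta$. Substituting $\hat\tau$ for $\tau$ and $n\hat\rho$ for $\lambda$ estimates $\sigma^2$ consistently.

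It remains to show that $\sigma^2>0$. Add $\theta t(y-\bar y)$ to $\pi_{(x,t,y)}$, where $\bar y$ is the mean of the points of $\mathcal Y$, and keep the conditional link probabilities fixed. The ATE has a nonzero derivative in $\theta$. Each $K_{zz'}$ preserves the functions that are constant on classes, so the matrix identities above continue to hold. Thus $\Theta(\E_\theta\check\tau)$ equals the perturbed ATE for small $\theta$. The Fisher information for $\theta$ is $O(n)$, even if types are observed. The Cram\'er--Rao inequality then bounds $n\,\mathrm{Var}(\nabla\Theta^\top\check\tau)$ away from zero. \qed

\setcounter{section}{2}
\setcounter{subsection}{0}
\section*{Appendix B: Further results}

\subsection{Verification of the examples}

In both examples, the bounds in the definition of a structure hold for $B$ large enough.

\paragraph{Example \ref{fixed}.}
Up to a positive constant, $w_n$ converges uniformly to $e^{h}e^{A+A'}e^{-s\Vert\xi-\xi'\Vert^\beta}$. The last factor is a scale mixture of Gaussian kernels, so its Fourier transform is strictly positive. Hence $\ip{a}{K_{zz'}a}\ge0$, with equality only if $\E[e^Aa\mid\xi]=0$. The function $d_{zz'}$ equals $e^A$ times a positive function of $\xi$. If every $(d_{zz'})^ka$ is null, then $\E[e^{(k+1)A}a\mid\xi]=0$ for all $k\ge0$. Since $A$ is bounded, the Weierstrass theorem gives $a=0$. The limit is regularly homophilic.

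\paragraph{Example \ref{asymptotic}.}
Let $f$ be the density of $U$, and let $\bar g_{zz'}=\int g_{zz'}(\Vert y\Vert)\,dy>0$. The function $s_n^\ell\rho_nK^n_{zz'}a$ is the convolution of $af$ with $s_n^\ell g_{zz'}(s_n\Vert\cdot\Vert)$. It converges in $L^2$ to $\bar g_{zz'}fa$. Taking $a=\pi_{z'}$ and integrating against $\pi_z$ and over the labels shows that $s_n^\ell\rho_n$ has a positive finite limit. So $K_{zz'}$ is multiplication by a function that is positive $\nu$-a.e. The limit is strictly homophilic, whatever the shape of $g$.

\paragraph{Strict homophily implies (\ref{modulus}) for some $\omega$.}
Otherwise there are labels and functions $|a_j|\le1$ with zero integral along which the quadratic form tends to zero while the left side of (\ref{modulus}) stays away from zero. Pass to a subsequence along which the labels converge and $a_j$ converges weakly. The limit function is nonzero. It is null by weak lower semicontinuity of a nonnegative quadratic form, a contradiction.

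\subsection{Proposition \ref{limits}}

\begin{proof}
There are no covariates. In the \textit{confounded model}, $U$ is a fair binary variable. Given $U$, the variables $T$ and $Y(0)=Y(1)$ are independent, and each equals $U$ with probability $3/4$. The ATE is zero, while
\[
\E[Y\mid T=1]-\E[Y\mid T=0]=5/8-3/8=1/4 .
\]
The \textit{one-type model} has the same law of $(T,Y)$ and a randomized treatment, so its ATE is $1/4$. It is strictly homophilic for any link function. \medskip

a) In the confounded model, let $w=3/2$ if $U_i=U_j$ and $w=1/2$ otherwise. This is strictly homophilic. Now take $\tilde U=\mathbf 1\{U=T\}$ as the type. It is independent of $T$, and overlap holds. The model that is unconfounded given $\tilde U$ therefore has an ATE of $1/4$. Its link matrices are the original ones when $T_i=T_j$, and have their two values exchanged otherwise. They are symmetric and invertible. The two models give the same law of the data. \medskip

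b) In the one-type model, let $w=3/2$ if $Y_i=Y_j$ and $w=1/2$ otherwise. The same data arise from the model with type $\tilde U=Y(0)=Y(1)$ and links that depend only on $\tilde U$. Its link matrix is positive definite, its propensity scores are $3/8$ and $5/8$, and its ATE is zero. \medskip

c) In the confounded model, let $e_i=U_i-\E[U_i\mid Z_i]$ and $w=1+\delta e_ie_j$, where $0<\delta\le1$ and $\lambda\delta^2<1$. For $a\ne0$ with zero integral, $\ip{a}{K_{zz'}a}=\delta(\int ua\,d\nu)^2>0$. Compare this with the one-type model with $w=1$.

Given the labels, let $(e_i')$ be an independent copy of $(e_i)$. The conditional second moment of the likelihood ratio is
\[
\E\prod_{i<j}\Big(1+\frac{\rho_n\delta^2}{1-\rho_n}e_ie_i'e_je_j'\Big)\le\E\exp\Big(\frac{\rho_n\delta^2}{2(1-\rho_n)}\Big(\sum_ie_ie_i'\Big)^2\Big)\le\Big(1-\frac{\lambda\delta^2}{1-\rho_n}\Big)^{-1/2}
\]
for large $n$. The last step is the sub-Gaussian bound for a sum of independent centered variables in $[-1,1]$. The second moment is bounded, so any estimator that converges in probability to $1/4$ in the one-type model also does so in the confounded model, where the ATE is zero. \medskip

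d) In the confounded model, $w=1+\delta(2U_i-1)(2U_j-1)$ is strictly homophilic for every $\delta\in(0,1)$. For fixed $n$, as $\delta\to0$, the law of the data converges in total variation to that of the one-type model with $w=1$. The two ATEs remain $1/4$ apart.
\end{proof}

\end{document}
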